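\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{CORO}[THM]{Corollary}
\newtheorem{CONJ}[THM]{Conjecture}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{claim}[THM]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{{\bf A Short Proof of the Edge Density Bound for $K_4$-free 6-critical Graphs}}
\vskip 0.4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\bigskip

\noindent By a theorem of Kostochka and Yancey, a 6-critical graph on $n$ vertices has at least $\frac{14}{5}n-\frac95$ edges. Gao and Postle raised the leading coefficient by $1/1050$ for graphs without a $K_4$. They deduced this from an inequality for all 6-critical graphs, involving packings of 4-cliques and 5-cliques. We give a short proof of that inequality in a stronger form, which replaces $1/1050$ by $1/280$. The stronger induction hypothesis allows us to identify two neighbors of a vertex of degree 5. As a result, only the minimal counterexample itself has to be analyzed, and one discharging rule completes the proof.

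\section{Introduction}

A graph is \emph{$k$-critical} if its chromatic number is $k$ and all of its proper subgraphs are $(k-1)$-colorable. The problem of how few edges such a graph can have goes back to Dirac, Gallai and Ore. Kostochka and Yancey solved it asymptotically.

\begin{THM}[Kostochka and Yancey, \cite{KY14}]\label{thm:KY}
For $k\ge4$, every $k$-critical graph $G$ satisfies
$$|E(G)|\ge\left(\frac k2-\frac1{k-1}\right)|V(G)|-\frac{k(k-3)}{2(k-1)}.$$
\end{THM}

Equality is attained by the following graphs.

\begin{DEF}
Let $O_1,O_2$ be disjoint graphs, $uv\in E(O_1)$ and $w\in V(O_2)$. Delete $uv$ and $w$, partition the former neighbors of $w$ into two nonempty sets, and join $u$ to the first set and $v$ to the second. The result is an \emph{Ore-composition} of $O_1$ and $O_2$. The \emph{$k$-Ore graphs} form the smallest class that contains $K_k$ and is closed under Ore-composition.
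\end{DEF}

All $k$-Ore graphs are $k$-critical, and every other $k$-critical graph exceeds the bound of Theorem~\ref{thm:KY} by at least one edge \cite{KY18}. We need this for $k=6$, where it is conveniently stated using the \emph{KY-potential}
$$\rho(G)=28|V(G)|-10|E(G)|.$$

\begin{THM}[Kostochka and Yancey, {\cite[Theorem 6]{KY18}}]\label{thm:KY2}
Let $G$ be 6-critical. If $G$ is 6-Ore, then $\rho(G)=18$. Otherwise $\rho(G)\le8$.
\end{THM}

Since $k$-Ore graphs are rich in large cliques, one expects that forbidding such cliques will improve the leading coefficient.

\begin{CONJ}[Postle, \cite{P17}]\label{conj}
For each $k\ge4$ there is $\eps_k>0$ such that, for graphs with no $K_{k-2}$, the coefficient of $|V(G)|$ in Theorem~\ref{thm:KY} can be increased by $\eps_k$.
\end{CONJ}

Postle \cite{P17} proved the case $k=5$, Gao and Postle \cite{GP} the case $k=6$, and Gould, Larsen and Postle \cite{GLP} the cases $k\ge33$. Each of these proofs adds a clique-counting term to the potential. For $k=6$, let $T(G)$ be the largest weight of a family of vertex-disjoint copies of $K_4$ and $K_5$ in $G$, where a $K_4$ has weight 1 and a $K_5$ has weight 2. Given $\eps>0$, put $\delta=10\eps$ and define the \emph{potential}
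$$p(G)=(28+\eps)|V(G)|-10|E(G)|-\delta T(G).$$

\begin{THM}[Gao and Postle, \cite{GP}]\label{thm:GP}
Let $\eps=\frac1{105}$, $\delta=\frac{10}{105}$ and $P=\frac{20}{21}$. Then
\begin{enumerate}
\item $p(K_6)=18+6\eps-2\delta$,
\item $p(G)\le18+|V(G)|\eps-\left(2+\frac{|V(G)|-1}{5}\right)\delta$ for every 6-Ore graph $G\ne K_6$, and
\item $p(G)\le18-P$ for every 6-critical graph $G$ that is not 6-Ore.
\end{enumerate}
\end{THM}

The first statement holds because $T(K_6)=2$, and the second is Corollary~\ref{cor:Ore} below. The third is the difficult one. It is contained in our main theorem, since $10<18-P$.

\begin{THM}\label{thm:main}
Let $0<\eps\le\frac1{28}$ and $\delta=10\eps$. If $G$ is 6-critical and not 6-Ore, then $p(G)\le10$.
\end{THM}

Every 6-Ore graph contains a $K_4$, so taking $\eps=\frac1{28}$ gives the following.

\begin{CORO}
Every $K_4$-free 6-critical graph $G$ satisfies
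$$|E(G)|\ge\left(\frac{14}5+\frac1{280}\right)|V(G)|-1.$$
\end{CORO}

The main difficulty is to control adjacent vertices $x,y$ of degree 5. The standard tool is \emph{cloning}, which replaces $y$ by a copy of $x$. This preserves the number of vertices and may increase $T$. For that reason the proof in \cite{GP} must treat graphs that are only close to being counterexamples and clone them repeatedly, and it ends with six stages of discharging.

We avoid this by first \emph{identifying} two nonadjacent neighbors of $x$ in $G-x-y$. With the constant $10$ in place of $18-P$, the induction shows that every 6-critical graph found in this way is 6-Ore. These 6-Ore graphs cannot cover $G-x-y$, so cloning can be carried out on fewer vertices than $G$ has. We conclude that the other four neighbors of $x$ span at least five edges, and this is enough for discharging. We use two outside results, Theorem~\ref{thm:KY2} and a list coloring lemma of Kierstead and Rabern \cite{KR}. Both are also used in \cite{GP}.

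Much of the framework is inherited. Critical extensions, cloning, and the arguments behind Lemma~\ref{lem:local} come from Kostochka and Yancey \cite{KY14}, who also use identification for vertices with equal closed neighborhoods. The parameter $T$ is due to Postle \cite{P17}. Lemmas~\ref{lem:add} and~\ref{lem:gap} are versions of lemmas in \cite{GP,GLP}, and \cite{GLP} already carries a large constant through the induction for $k\ge33$. What is new is the argument of Section~\ref{sec:cloning}, together with the two estimates that support it, Lemmas~\ref{lem:Ore} and~\ref{lem:clean}.

\subsection{Organization}

Section~\ref{sec:Ore} contains three lemmas on 6-Ore graphs, and Section~\ref{sec:indep} a bound for independent sets. In Section~\ref{sec:potential} we show that large proper subsets of a minimal counterexample have high potential. Section~\ref{sec:cloning} treats adjacent vertices of degree 5, and Section~\ref{sec:discharging} finishes the proof.

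\subsection{Notation and Conventions}

Graphs are finite and simple. From now on \emph{critical} means 6-critical, \emph{Ore} means 6-Ore, and a \emph{coloring} is a proper 5-coloring. We write $|G|$ for $|V(G)|$ and $N[x]$ for $N(x)\cup\{x\}$. Distinct vertices $x,x'$ are \emph{twins} if $N[x]=N[x']$. A critical graph has minimum degree at least 5, and we call a vertex \emph{low} if its degree is exactly 5.

Put $\theta(G)=|G|-10T(G)$, so that
$$p(G)=\rho(G)+\eps\theta(G).$$
For $R\subseteq V(G)$ we write $\rho_G(R)=\rho(G[R])$, and likewise for other parameters. The subscript is omitted when the graph is $G$. The values of $\rho$ on $K_1,\dots,K_6$ are $28,46,54,52,40,18$.

We use two properties of $\theta$ without further comment. First, if the vertex sets of subgraphs $G_1,G_2$ partition $V(G)$, then $\theta(G)\le\theta(G_1)+\theta(G_2)$. Second, deleting a vertex $v$ or an edge $e$ lowers $T$ by at most 1, so
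$$\theta(G-v)\le\theta(G)+9\qquad\text{and}\qquad\theta(G-e)\le\theta(G)+10.$$

\section{6-Ore Graphs}\label{sec:Ore}

An Ore graph $O\ne K_6$ has at least 11 vertices. Throughout this section we write such a graph as an Ore-composition of Ore graphs $O_1,O_2$, with deleted edge $uv$ and deleted vertex $w$. Put $Y_1=V(O_1)\setminus\{u,v\}$ and $Y_2=V(O_2)\setminus\{w\}$. In $O$, no edge joins $Y_1$ to $Y_2$, the vertices $u,v$ are nonadjacent, and each of $u,v$ has a neighbor in both $Y_1$ and $Y_2$. A vertex of $Y_j$ has the same degree in $O$ as in $O_j$. The three lemmas are proved by induction on $|O|$.

The first says that many cliques survive the deletion of a set of small potential.

\begin{LMA}\label{lem:Ore}
If $O$ is Ore and $\emptyset\ne S\subsetneq V(O)$, then
$$\theta(O-S)\le\rho_O(S)-38-|O-S|.$$
In particular, $\theta(O-z)\le-|O|-9\le-15$ for every vertex $z$.
\end{LMA}
\begin{proof}
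Let $\sigma(O,S)=\rho_O(S)+10T(O-S)-2|O-S|$. We must show that $\sigma(O,S)\ge38$. Note that $\sigma(O,V(O))=18$. For $O=K_6$ and $|S|=1,\dots,5$, the values of $\sigma$ are $38,48,48,48,38$. So let $O\ne K_6$.

First suppose that $S\subseteq Y_2$. Then $O-S$ contains the disjoint graphs $O_1-u$ and $O_2-S-w$, so $T(O-S)\ge T(O_1-u)+T(O_2-S)-1$. Also $|O-S|=|O_1-u|+|O_2-S|$. Hence
$$\sigma(O,S)\ge\bigl(\sigma(O_1,\{u\})-28\bigr)+\sigma(O_2,S)-10\ge38.$$

Otherwise the sets $S_1=S\cap V(O_1)$ and $S_2=(S\cap Y_2)\cup\{w\}$ are both nonempty. Let $\ell=|\{u,v\}\setminus S|$, and let $h$ be the number of edges between $\{u,v\}\setminus S$ and $S\cap Y_2$. Counting vertices and edges gives
$$\rho_O(S)=\rho_{O_1}(S_1)+\rho_{O_2}(S_2)-28+10h,$$
with an extra $10$ on the right if $\ell=0$. Moreover $T(O-S)\ge T(O_1-S_1)+T(O_2-S_2)$, with a loss of at most 1 if $\ell=2$. Therefore
$$\sigma(O,S)\ge\sigma(O_1,S_1)+\sigma(O_2,S_2)-18+10(h-\ell).$$
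If $S_1\ne V(O_1)$ and $S_2\ne V(O_2)$, the right side is at least $38+38-18-20=38$. If $S_1=V(O_1)$ then $\ell=0$, and if $S_2=V(O_2)$ then $h\ge\ell$. These two equalities cannot both hold, so in either case the right side is at least $18+38-18=38$.
\end{proof}

\begin{CORO}\label{cor:Ore}
If $O\ne K_6$ is Ore, then $T(O)\ge2+\frac{|O|-1}5$. Consequently Theorem~\ref{thm:GP}(2) holds.
\end{CORO}
\begin{proof}
We have $\theta(O)\le\theta(O_1-u)+\theta(O_2-w)+1\le-|O_1|-|O_2|-17=-|O|-18$, which is the stated bound. Now use $\rho(O)=18$.
\end{proof}

The next lemma is a weak form of the gem lemmas in \cite{P17,GP}.

\begin{LMA}\label{lem:K4}
Let $X$ be a clique in an Ore graph $O$, and suppose that $|X|\le2$ or $O\ne K_6$. Then $O-X$ contains a $K_4$ whose vertices are low in $O$.
\end{LMA}
\begin{proof}
The case $O=K_6$ is clear. Otherwise $X$ is disjoint from $Y_1$ or from $Y_2$. Induction, applied to $(O_1,\{u,v\})$ and to $(O_2,\{w\})$, gives a suitable $K_4$ in each of $Y_1$ and $Y_2$.
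\end{proof}

Lemma~\ref{lem:Ore} can be improved when certain dense subgraphs are absent. The improvement takes the place of the frames and gadgets of \cite{GP}.

\begin{DEF}
A graph is \emph{clean} if none of its subgraphs can be obtained from an Ore graph by deleting at most two edges.
\end{DEF}

\begin{LMA}\label{lem:clean}
Let $z$ be a vertex of an Ore graph $O$ such that $O-z$ is clean.
\begin{enumerate}
\item If $O\ne K_6$, then $\theta(O-z)\le-30$.
\item If $z$ has a twin and $N(z)$ contains exactly $t$ nonadjacent pairs, then $\theta(O-z)\le-15-20t$.
\end{enumerate}
\end{LMA}
\begin{proof}
For $O=K_6$ we have $t=0$ and $\theta(O-z)=-15$. So let $O\ne K_6$. As $O_1-uv$ is not clean, $z\in V(O_1)$.

Neither $u$ nor $v$ has a twin. Indeed, a twin of either would lie in $Y_1\cup Y_2$, and its closed neighborhood would meet both $Y_1$ and $Y_2$. Thus if $z\in\{u,v\}$ we need only prove (1), and $\theta(O-z)\le\theta(O_1-z)+\theta(O_2-w)\le-30$ by Lemma~\ref{lem:Ore}.

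Now let $z\in Y_1$. If $O_2=K_6$, then $u$ or $v$ has at least three neighbors in the 5-clique $Y_2$, and $O-z$ is not clean. So $O_2\ne K_6$. Since $O_2-w$ is clean, induction gives $\theta(O_2-w)\le-30$. Hence
\begin{equation}\label{eq:clean}
\theta(O-z)\le\bigl(\theta(O_1-z)+10\bigr)+\theta(O_2-w)\le\theta(O_1-z)-20,
\end{equation}
and (1) follows from Lemma~\ref{lem:Ore}.

For (2), we first check that $O_1-z$ is clean. Suppose that it contains $O'-F$, where $O'$ is Ore and $F$ is a set of at most two edges. Then $O'-F$ uses $uv$, because $O-z$ is clean. Composing $O'$ with $O_2$ at $uv$, just as in $O$, gives an Ore graph $O''$ with $O''-F\subseteq O-z$, a contradiction.

The twin of $z$ lies in $Y_1$, so it is also a twin of $z$ in $O_1$. In $O_1$ the set $N(z)$ contains at least $t-1$ nonadjacent pairs. Now (2) follows from induction and \eqref{eq:clean}.
\end{proof}

\section{Colorings and Independent Sets}\label{sec:indep}

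A graph $J$ is \emph{$f$-choosable} if it can be properly colored from any lists in which each vertex $v$ has $f(v)$ colors.

\begin{LMA}[Kierstead and Rabern, {\cite[Main Lemma]{KR}}]\label{lem:KR}
Let $J$ be a nonempty graph, and let $f:V(J)\to\mathbb N$ satisfy $f(v)\le d_J(v)+1$ for all $v$. Suppose that some independent set $I$ satisfies
$$\sum_{v\in I}d_J(v)\ge\sum_{v\in V(J)}\bigl(d_J(v)+1-f(v)\bigr).$$
Then some nonempty induced subgraph $H$ of $J$ is $f_H$-choosable, where $f_H(v)=f(v)+d_H(v)-d_J(v)$.
\end{LMA}

We derive the consequence we need in the same way as \cite{GP,GLP}. Here $e(I,B)$ is the number of edges between $I$ and $B$.

\begin{CORO}\label{cor:KR}
In a critical graph $G$, let $I$ be an independent set of low vertices and $B$ a set of vertices of degree 6. Then $e(I,B)\le|I|+2|B|$.
\end{CORO}
\begin{proof}
Take a counterexample with $I\cup B$ minimal. In $J=G[I\cup B]$ every vertex then has degree at least 2. Put $f(v)=5-d_G(v)+d_J(v)$, so that $1\le f(v)\le d_J(v)$. The right side in Lemma~\ref{lem:KR} equals $|I|+2|B|$ and the left side equals $e(I,B)$. So we obtain an $f_H$-choosable graph $H$ with $f_H(v)=5-(d_G(v)-d_H(v))$. A coloring of $G-V(H)$ leaves at least $f_H(v)$ colors available at each $v\in V(H)$. It therefore extends to $G$, a contradiction.
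\end{proof}

\section{Applications of the Potential Function}\label{sec:potential}

For the rest of the paper, fix $0<\eps\le\frac1{28}$ and let $G$ be a counterexample to Theorem~\ref{thm:main} with the fewest vertices. Write $V=V(G)$. Thus $p(G)>10$, while $p(H)\le10$ for every critical graph $H$ with $|H|<|G|$ that is not Ore.

We also use the auxiliary potential $q=\rho+\theta$. Theorem~\ref{thm:KY2} gives $\rho(G)\le8$, so $\theta(G)>(10-\rho(G))/\eps\ge28(10-\rho(G))$. Hence
\begin{equation}\label{eq:q}
q(G)>280-27\rho(G)\ge64.
\end{equation}

\subsection{Critical Extensions}

\begin{DEF}
Let $R\subsetneq R'\subseteq V$, let $W$ be a graph, and let $\emptyset\ne X\subsetneq V(W)$. We say that $R'$ arises from $R$ by \emph{attaching $W$ along $X$} if $W-X$ is a spanning subgraph of $G[R'\setminus R]$ and the \emph{surplus}
$$i=\bigl(|E(G[R'])|-|E(G[R])|\bigr)-\bigl(|E(W)|-|E(W[X])|\bigr)$$
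is nonnegative.
\end{DEF}

In this situation
\begin{equation}\label{eq:attach}
\rho(R')=\rho(R)+\rho(W)-\rho_W(X)-10i,\qquad\theta(R')\le\theta(R)+\theta(W-X).
\end{equation}
Adding these relations and applying Lemma~\ref{lem:Ore}, we find that
\begin{equation}\label{eq:qdrop}
q(R')\le q(R)-20\qquad\text{if $W$ is Ore.}
\end{equation}

Now let $R\subsetneq V$ with $|R|\ge6$, and let $\varphi$ be a coloring of $G[R]$. Add to $G-R$ a clique $\{x_1,\dots,x_5\}$, and join $x_c$ to each vertex of $G-R$ that has a neighbor of color $c$ in $R$. A coloring of the new graph could be combined with $\varphi$ to color $G$. So the new graph has a critical subgraph $W$, and $|W|<|G|$. The set $X=V(W)\cap\{x_1,\dots,x_5\}$ is nonempty because $G-R$ is colorable. We call $R'=R\cup V(W-X)$ a \emph{critical extension} of $R$, with \emph{extender} $W$ and \emph{core} $X$.

Match each edge of $W-X$ with itself, and each edge $x_cv$ of $W$ with $v\notin X$ with an edge from $v$ to a vertex of color $c$ in $R$. This shows that $R'$ arises by attaching $W$ along $X$. The surplus $i$ counts the unmatched edges of $G[R']$ that have an end outside $R$.

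Call $\varphi$ \emph{$j$-spread} if, for each color $c$, at least $j$ edges join $V\setminus R$ to vertices of $R$ not colored $c$. The description of $i$ gives two facts when $R'=V$:
\begin{enumerate}
\item[(E1)] If $\varphi$ is $j$-spread and $|X|=1$, then $i\ge j$.
\item[(E2)] If $i=0$, then each vertex outside $R$ has the same degree in $G$ as in $W$.
\end{enumerate}

\begin{LMA}\label{lem:drop}
For a critical extension as above, write $p(R)-p(R')=D+10i$.
\begin{enumerate}
\item Suppose that $W$ is not Ore. If $|X|=1$, then $D\ge18-9\eps$. If $|X|\ge2$, then $D\ge30-45\eps>28$.
\item Suppose that $W$ is Ore. If $|X|=1$, then $D\ge10+(|W|+9)\eps$. If $|X|\ge2$, then $D>21$, and even $D>30$ unless $W[X]$ is $K_2$ or $K_5$.
\end{enumerate}
In all cases $D\ge10+15\eps$.
\end{LMA}
\begin{proof}
Let $r=\rho_W(X)$. If $|X|=1$, then $r=28$. If $|X|\ge2$, then $r\ge40$, and $r\ge50$ unless $W[X]$ is $K_2$ or $K_5$. By \eqref{eq:attach},
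$$D\ge r-\rho(W)-\eps\theta(W-X).$$
If $W$ is not Ore, then $p(W)\le10$ and $\theta(W-X)\le\theta(W)+9|X|$, so $D\ge r-10-9|X|\eps$. If $W$ is Ore, then Lemma~\ref{lem:Ore} gives $D\ge20+(1-\eps)(r-38)+|W-X|\eps$. The stated bounds follow.
\end{proof}

\subsection{Edge Additions}

\begin{DEF}
A \emph{$j$-edge-addition} is a critical graph $H$ with $V(H)\subsetneq V$ that has at most $j$ edges outside $E(G)$.
\end{DEF}

There is no 0-edge-addition. If there is no $j$-edge-addition, then for every $R\subsetneq V$ the graph $G[R]$ remains colorable when any $j$ edges are added.

\begin{LMA}\label{lem:local}
Let $j\in\{0,1,2\}$, and suppose that there is no $j$-edge-addition.
\begin{enumerate}
\item If $R\subsetneq V$ and $|R|\ge6$, then $G[R]$ has a $j$-spread coloring.
\item If $x$ is low and $c\in N(x)$ has at most $j$ neighbors outside $N[x]$, then $c$ is adjacent to every other vertex of $N(x)$.
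\end{enumerate}
\end{LMA}
\begin{proof}
(1) We may assume that $j\ge1$. Let $Z$ be the set of vertices of $R$ with a neighbor outside $R$. Suppose that $Z\subseteq\{u,v\}$ for distinct $u,v\in R$. Then $G[R]+uv$ and $G[(V\setminus R)\cup\{u,v\}]+uv$ have colorings, and after permuting colors these combine to a coloring of $G$. Hence $|Z|\ge3$.

If $j=1$, color $G[R]$ after adding an edge within $Z$. If $j=2$ and $|Z|\ge4$, add two disjoint edges within $Z$ instead. Finally let $j=2$ and $|Z|=3$. At least five edges leave $R$, since otherwise colorings of $G[R]$ and $G-R$ would be compatible after one of the five cyclic shifts of the colors on $R$. So some vertex of $Z$ has two neighbors outside $R$. Join it to the other two vertices of $Z$ and color. In each case the coloring is $j$-spread.

(2) Suppose that $u\in N(x)\setminus\{c\}$ is not adjacent to $c$. Join $u$ to the neighbors of $c$ outside $N[x]$, and color $G-x$ with these edges added. The five vertices of $N(x)$ get distinct colors, as $G$ is not colorable. So no neighbor of $c$ has the color of $u$. Give that color to $c$, and give the old color of $c$ to $x$. This colors $G$, a contradiction.
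\end{proof}

\begin{LMA}\label{lem:add}
There is no 2-edge-addition. In particular, $G[R]$ is clean for every $R\subsetneq V$.
\end{LMA}
\begin{proof}
Suppose not. Take the least $j\in\{1,2\}$ for which there is a $j$-edge-addition $H$, and let $R=V(H)$. Starting from $R$, take successive critical extensions until $V$ is reached. Use a $(j-1)$-spread coloring for the first extension, and let $W,X,i$ refer to that extension. The total loss of potential is
$$\Delta=p(R)-p(G)<p(R)-10,$$
and Lemma~\ref{lem:drop} bounds the loss at each step.

\begin{claim}
$H$ is not Ore.
\end{claim}
\begin{proof}
Suppose that it is. Then $\rho(R)\le18+10j$. Applying Lemma~\ref{lem:Ore} to an end $z$ of an added edge gives
$$\theta(R)\le1+\theta(H-z)+10(j-1)\le10j-18-|H|<0.$$
Thus $q(R)<38$, and by \eqref{eq:q} and \eqref{eq:qdrop} some extender in the sequence is not Ore. Also
$$\Delta<8+10j+\eps\theta(R)<28.$$
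Two steps would lose at least $(18-9\eps)+(10+15\eps)>28$. So there is only one step, $W$ is not Ore, and $|X|=1$. By (E1) we have $i\ge j-1$, so $\Delta\ge8+10j-9\eps$. It follows that $\theta(R)>-9$.

The bound on $\theta(R)$ now forces $j=2$ and $H=K_6$. Moreover $G[R]$ contains no $K_5$, so it is $K_6$ minus two disjoint edges. Each of the four ends of these edges has a neighbor outside $R$, and a color class contains at most two of them. Hence the coloring used is 2-spread. Then $i\ge2$ and $\Delta>28$, a contradiction.
\end{proof}

By the claim, $p(R)\le p(H)+j(10+10\eps)\le10+j(10+10\eps)$. Hence $\Delta<j(10+10\eps)$. Since every step loses at least $10+15\eps$, we have $j=2$ and there is only one step. As $\Delta<20+20\eps<21$, we have $|X|=1$, and so $i\ge1$ by (E1). Lemma~\ref{lem:drop} now forces $i=1$ and $W$ to be an Ore graph on fewer than 11 vertices. That is, $W=K_6$.

Thus $V\setminus R$ is a 5-clique with exactly six edges leaving it, so four of its vertices are low. Let $x$ be one of them and let $u$ be its neighbor in $R$. There is no 1-edge-addition, so by Lemma~\ref{lem:local}(2) the other three are adjacent to $u$. Then $N[x]$ spans $K_6$ minus at most one edge. This gives a 1-edge-addition, a contradiction.
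\end{proof}

From now on, Lemma~\ref{lem:local} is available with $j=2$.

\subsection{The Potential of Proper Subsets}

\begin{LMA}\label{lem:gap}
If $R\subseteq V$ satisfies $|R|\ge6$ and $|V\setminus R|\ge2$, then $p(R)>40-45\eps$.
\end{LMA}
\begin{proof}
Let $R$ be a maximal set for which this fails. Let $R'$ be a critical extension of $R$ obtained from a 2-spread coloring. Then $p(R')<30$, so $|V\setminus R'|\le1$ by maximality. But $p(G-v)\ge p(G)+22-\eps>30$ for every vertex $v$. Hence $R'=V$, and
$$D+10i=p(R)-p(G)<30-45\eps.$$
If $|X|=1$, then $i\ge2$ by (E1), which is impossible. So $|X|\ge2$. By Lemma~\ref{lem:drop}, $W$ is Ore, $i=0$, and $W[X]$ is $K_2$ or $K_5$. In the latter case $W\ne K_6$, because $|W-X|\ge2$.

By Lemma~\ref{lem:K4} and (E2), $G$ contains a $K_4$ of low vertices. Let $x$ be one of them. Each of the other three has at most two neighbors outside $N[x]$, and so is adjacent to all other vertices of $N(x)$ by Lemma~\ref{lem:local}(2). Then $N[x]$ spans $K_6$ minus at most one edge, contrary to Lemma~\ref{lem:add}.
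\end{proof}

\section{Identification and Cloning}\label{sec:cloning}

We now come to the central step.

\begin{LMA}\label{lem:edge}
Let $x,y$ be adjacent low vertices of $G$, and let $A=N(x)\setminus\{y\}$. Then at most one pair of vertices in $A$ is nonadjacent, and $y$ has at most one neighbor in $A$.
\end{LMA}
\begin{proof}
Every coloring of $G-x-y$ gives the four vertices of $A$ distinct colors, since otherwise we could extend it to $y$ and then to $x$. So, for each nonadjacent pair $a,b\in A$, identifying $a$ and $b$ in $G-x-y$ yields a graph with no coloring. Choose a critical subgraph $O_{ab}$ of this graph. It contains the identified vertex $z_{ab}$, because $G-x-y$ is colorable.

\begin{claim}
Each $O_{ab}$ is Ore.
\end{claim}
\begin{proof}
Let $R=V(O_{ab}-z_{ab})\cup\{a,b\}$. Then $\rho(R)\le\rho(O_{ab})+28$ and $\theta(R)\le\theta(O_{ab}-z_{ab})+2\le\theta(O_{ab})+11$. If $O_{ab}$ is not Ore, then $p(R)\le38+11\eps\le40-45\eps$. As $x,y\notin R$, this contradicts Lemma~\ref{lem:gap}.
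\end{proof}

Let $U$ be the union of $A$ and all the sets $V(O_{ab}-z_{ab})$. Every coloring of $G[U]$ gives the vertices of $A$ distinct colors, since a coloring in which $a$ and $b$ agree would color $O_{ab}$.

\begin{claim}\label{claim:proper}
$U\ne V\setminus\{x,y\}$.
\end{claim}
\begin{proof}
Suppose that $U=V\setminus\{x,y\}$. Build $U$ from $A$ by adding the sets $V(O_{ab}-z_{ab})$ one at a time. Whenever the current set $R$ grows, it does so by attaching $O_{ab}$ along $\{z_{ab}\}\cup(V(O_{ab})\cap R)$. This happens at least once, because $|G|>6$. By \eqref{eq:qdrop},
$$q(U)\le q(A)-20\le4\cdot29-20=96.$$
Adding $x$, $y$ and their nine edges gives $q(G)\le96+58-90=64$, contrary to \eqref{eq:q}.
\end{proof}

Add to $G[U\cup\{x\}]$ a new vertex $x'$ adjacent to $x$ and to all of $A$. The resulting graph has no coloring, so it has a critical subgraph $H$. By Claim~\ref{claim:proper}, $|H|<|G|$. As $H$ is not a subgraph of $G$, it contains $x'$. Since $H$ has minimum degree at least 5, it contains all five edges at $x'$, and then all five edges at $x$. Thus $x,x'$ are twins in $H$.

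Let $t$ be the number of pairs in $A$ that are nonadjacent in $H$. We show that $t\le1$. We may assume that $H\ne K_6$, so that Lemma~\ref{lem:gap} applies to $R=V(H-x')$. Deleting $x'$ removes one vertex and five edges, and hence
$$40-45\eps<p(R)\le\rho(H)+22+\eps\theta(H-x').$$
If $H$ is not Ore, the right side is at most $32+9\eps$, which is too small. So $H$ is Ore. By Lemma~\ref{lem:add}, $H-x'$ is clean. By Lemma~\ref{lem:clean}(2), the right side is then at most $40-(15+20t)\eps$. Therefore $t\le1$.

Finally, suppose that $y$ has two neighbors in $A$. Renaming $x'$ as $y$ then turns $H$ into a 2-edge-addition, contrary to Lemma~\ref{lem:add}.
\end{proof}

\begin{CORO}\label{cor:edge}
If a low vertex $x$ has a low neighbor, then $x$ has two neighbors that each have degree at least 7 and at least three neighbors that are not low.
\end{CORO}
\begin{proof}
Let $y$ be a low neighbor of $x$, and let $A=N(x)\setminus\{y\}$. Suppose that some $a\in A$ is low. Since $y$ has at most one neighbor in $A$, it lies in two nonadjacent pairs of $N(x)\setminus\{a\}$. This contradicts Lemma~\ref{lem:edge} for the edge $xa$. So no vertex of $A$ is low.

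At least two vertices of $A$ are adjacent to all other vertices of $A$. Let $c$ be such a vertex. It remains to show that $d(c)\ge7$. If $c$ is not adjacent to $y$, then $c$ has four neighbors in $N[x]$ and, by Lemma~\ref{lem:local}(2), at least three outside it. If $c$ is adjacent to $y$, then $c$ has five neighbors in $N[x]$ and is the only common neighbor of $x$ and $y$. By Lemma~\ref{lem:edge} with $x$ and $y$ exchanged, $c$ has at least two neighbors in $N(y)\setminus\{x\}$, and these lie outside $N[x]$.
\end{proof}

\section{Discharging}\label{sec:discharging}

Give each vertex $v$ of $G$ the charge $6d(v)-34$. A low vertex starts with $-4$, and a vertex of degree 6 starts with $2$. We apply one rule.

\begin{description}
\item[Rule] Let $d(v)\ge7$. If $v$ has at least three neighbors that are not low, then $v$ sends $2$ to each low neighbor. Otherwise $v$ sends $1$ to each low neighbor.
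\end{description}

For $d\ge7$ we have $6d-34\ge d$ and $6d-34\ge2(d-3)$. So every vertex of degree at least 7 ends with nonnegative charge. A low vertex with a low neighbor receives at least $4$ by Corollary~\ref{cor:edge}, so it too ends with nonnegative charge.

The remaining low vertices form an independent set $I$. Let $B$ be the set of vertices of degree 6. Exactly $5|I|-e(I,B)$ edges join $I$ to vertices of degree at least 7, and each of them carries at least $1$. So the final charge of $I\cup B$ is at least
$$-4|I|+\bigl(5|I|-e(I,B)\bigr)+2|B|=|I|+2|B|-e(I,B),$$
which is nonnegative by Corollary~\ref{cor:KR}.

The total charge $12|E(G)|-34|G|$ is therefore nonnegative. Hence $\rho(G)\le-|G|/3$, and
$$p(G)\le\left(\eps-\tfrac13\right)|G|<0,$$
contradicting $p(G)>10$. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:GP}.\qed

\begin{thebibliography}{9}

\bibitem{GP}
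{\sc W.~Gao and L.~Postle}, {\em On the minimal edge density of $K_4$-free 6-critical graphs}, arXiv:1811.02940, 2018.

\bibitem{GLP}
{\sc R.~J. Gould, V.~Larsen, and L.~Postle}, {\em Structure in sparse $k$-critical graphs}, Journal of Combinatorial Theory, Series B (2022); arXiv:2107.00976.

\bibitem{KR}
{\sc H.~A. Kierstead and L.~Rabern}, {\em Extracting list colorings from large independent sets}, Journal of Graph Theory, 86 (2017), pp.~315--328.

\bibitem{KY14}
{\sc A.~Kostochka and M.~Yancey}, {\em Ore's conjecture on color-critical graphs is almost true}, Journal of Combinatorial Theory, Series B, 109 (2014), pp.~73--101.

\bibitem{KY18}
{\sc A.~Kostochka and M.~Yancey}, {\em A Brooks-type result for sparse critical graphs}, Combinatorica, 38 (2018), pp.~887--934.

\bibitem{P17}
{\sc L.~Postle}, {\em On the minimum number of edges in triangle-free 5-critical graphs}, European Journal of Combinatorics, 66 (2017), pp.~264--280.

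\end{thebibliography}

\end{document}
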